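# The Gibbs free energy of the effective field theory with correlations as a rigorous bound

Claude

*Autonomous unpublished manuscript*

**Abstract**

For the spin-1/2 Ising ferromagnet with any coordination number, the Honmura–Kaneyoshi equation of state has exactly one Gibbs potential with the correct saturation limit. We prove that this potential lies between those of the pair and molecular field approximations, bounds the exact free energy from above, and has positive entropy. On the $d$-dimensional hypercubic lattice its largest error over all temperatures and fields is of order $J/d$, whereas the molecular field error reaches order $J$. We also show that the potential previously derived from the cluster density matrix violates a Maxwell relation. For spin $S\ge1$, no potential generates both the magnetization and the quadrupolar moment of the theory.

## 1. Introduction

The effective field theory (EFT) of Honmura and Kaneyoshi [1] starts from the Callen–Suzuki identity [2] and treats the neighbours of a spin as independent. Its simplest form coincides with Zernike's approximation [3]. It has been applied to diluted magnets, random fields, surfaces and higher spins [4,5].

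The method supplies an equation of state but no free energy, and several remedies are in use. One may integrate the EFT internal energy over the inverse temperature [5]. One may also postulate a Landau function, which contains an undetermined additive term [6]. Free energies have been calculated in the related hard-spin mean-field theory [7]. Abalmasov [8] reconstructed a Landau free energy of the $J_1$–$J_2$ model from the field as a function of the magnetization, and we use the same kind of integration below.

The closest work is that of Balcerzak [9]. He introduced a cluster density matrix that reproduces the EFT equations and built a Gibbs energy from its entropy. That construction requires the numerical solution of a differential equation and a constant fitted to the ground state. Its Maxwell relation was left to numerical checking. None of these constructions comes with a proved relation to the true free energy.

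Such relations are known for other approximations. The magnetization is bounded above by the molecular field approximation (MFA) [10], the Bethe or pair approximation (PA) [11], and Oguchi's method [12]. The PA also bounds the free energy [13]. In high dimension, infrared bounds control the MFA to relative order $1/d$ [14], and formal $1/d$ expansions go further [15].

Our aim is to give the EFT a free energy with this kind of guarantee. The main results are

$$G\le G_{\rm PA}\le G_{\rm EFT}\le G_{\rm MFA}\tag{1}$$

for every lattice of coordination number $z\ge2$, including the triangular and fcc lattices excluded in Ref. [9], and, on $\mathbb Z^d$,

$$\bigl(1-o(1)\bigr)\frac{J}{16d}\;\le\;\sup_{T>0,\,h}\,(G_{\rm EFT}-G)\;\le\;\frac{AJ}{d}.\tag{2}$$

Here $G$ is the exact free energy per site, $A$ is an absolute constant, and $o(1)$ refers to $d\to\infty$. The inequality $G\le G_{\rm PA}$ is known. To our knowledge the two inequalities involving $G_{\rm EFT}$ and the estimate (2) are new, as are the entropy bounds and the impossibility results of Section 5 and the Appendix.

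## 2. The cluster density matrix and the equation of state

We consider

$$\mathcal H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i,\qquad\sigma_i=\pm1,\quad J>0,$$

on a finite graph in which every site has $z\ge2$ neighbours, or in a thermodynamic limit of such graphs. The coupling, field and magnetization of Ref. [9] are our $4J$, $2h$ and $m/2$. Put $K=\beta J$ and $H=\beta h$.

Let $X=\sigma_1+\dots+\sigma_z$ be the sum of the neighbours of $\sigma_0$. The cluster density matrix of Ref. [9] is

$$\rho=\frac{1+\sigma_0\tanh(H+KX)}2\prod_{j=1}^z\frac{1+m\sigma_j}2 .\tag{3}$$

Write $E_m$ for the average over independent spins of mean $m$. The EFT magnetization and correlation are then given by

$$m=\Phi(m,H):=E_m\tanh(H+KX),\qquad c=E_m[\sigma_1\tanh(H+KX)].\tag{4}$$

We have $\partial_H\Phi>0$ and $\tanh(H-zK)\le\Phi\le\tanh(H+zK)$. So for each $m\in(-1,1)$ the first equation has a unique solution $H=B(m)$. This function is odd in $m$ and analytic in $(m,K)$, and

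$$|B(m)-\operatorname{artanh}m|\le zK,\qquad\partial_KB=-\frac{E_m[X\operatorname{sech}^2(B+KX)]}{E_m[\operatorname{sech}^2(B+KX)]}\in[-z,z].\tag{5}$$

Our comparisons rest on the following property of a function $f$:

$$f'(y)\le f'(x)\quad\text{whenever }|x|\le y.\tag{6}$$

For $H\ge0$ the function $\tanh(H+Kx)$ has this property, because $|H+Kx|\le H+Ky$.

*For $H\ge0$, the function $m\mapsto\Phi(m,H)$ also has property (6).* To prove this, let $X'$ be the sum of $n=z-1$ spins. Then

$$\partial_m\Phi=z\,E_m\,g(H+KX'),\qquad g(u)=\frac{\sinh2K}{\cosh2u+\cosh2K}.$$

Since $E_mg=\int_0^\infty P_m(g>t)\,dt$, it suffices to consider each event $\{g>t\}$. The function $g$ is even and decreases with $|u|$. A nonempty event of this kind therefore says that the number of up spins lies in a range $[k_1,k_2]$ with $k_1+k_2\le n$. Call its probability $P(m)$.

The event consists of a set of values of $X'$ symmetric about zero, together with some negative values. Hence $P(m)\le P(-m)$ for $m\ge0$. Moreover,

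$$P'(m)=\tfrac n2\,[\pi(k_1-1)-\pi(k_2)],$$

where $\pi$ is the binomial distribution with parameters $n-1$ and $(1+m)/2$. As $k_1-1<k_2$ and $k_1-1+k_2\le n-1$, this derivative is nonpositive for $m\ge0$. Thus $P(y)\le P(|x|)\le P(x)$, which proves (6).

In particular, $\Phi$ is concave on $[0,1]$. For $H>0$ we have $\Phi(0,H)>0$ and $\Phi(1,H)<1$. So (4) has exactly one root $m_{\rm EFT}\in(0,1)$. At this root $\partial_m\Phi<1$, so the susceptibility is positive. For $0\le m<1$,

$$m\le m_{\rm EFT}\iff m\le\Phi(m,H)\iff B(m)\le H.\tag{7}$$

## 3. The bounds on the magnetization

We first need a version of Jensen's inequality. Let a smooth $f$ satisfy (6). Let $Y$ take finitely many values, with $P(Y>x)\ge P(Y<-x)$ for all $x\ge0$. Then

$$Ef(Y)\le f(EY).\tag{8}$$

Indeed, $\mu=EY\ge0$, and Taylor's formula gives

$$Ef(Y)-f(\mu)=\int f''(x)k(x)\,dx,\qquad k(x)=\begin{cases}E(x-Y)_+,&x\le\mu,\\E(Y-x)_+,&x\ge\mu.\end{cases}$$

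The kernel $k$ increases up to $\mu$ and then decreases. It also satisfies $k(-x)\le k(x)$ for $x\ge0$. This follows from monotonicity if $x\le\mu$, and from the hypothesis on $Y$ if $x\ge\mu$. Every nonempty set $\{k>t\}$ is therefore an interval $(x_t,y_t)$ with $|x_t|\le y_t$. The integral equals $\int[f'(y_t)-f'(x_t)]\,dt\le0$, which proves (8).

In the rest of this section $H>0$.

**Comparison with the MFA.** Apply (8) to $f(x)=\tanh(H+Kx)$ and $Y=X$. This gives $m_{\rm EFT}\le\tanh(H+zKm_{\rm EFT})$. By concavity, $m_{\rm EFT}$ is at most the positive root $m_{\rm MFA}$ of the corresponding equality.

**Comparison with the PA.** Define

$$\theta(y)=\operatorname{artanh}(\tanh K\tanh y)=\frac12\ln\frac{\cosh(y+K)}{\cosh(y-K)} .$$

This function is increasing, bounded and concave for $y\ge0$. Let $y$ be the positive root of $y=H+(z-1)\theta(y)$. The PA gives the cluster the weight

$$\exp[H\sigma_0+(K\sigma_0+y)X].\tag{9}$$

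Under this weight every spin has mean $m_{\rm PA}=\tanh[H+z\theta(y)]$.

Given $\sigma_0$, the neighbours are independent with mean $Y=\tanh(y+K\sigma_0)$. Given the neighbours, $\sigma_0$ has mean $\tanh(H+KX)$. Consequently

$$EY=m_{\rm PA},\qquad E\,\Phi(Y,H)=m_{\rm PA}.$$

The value $\tanh(y+K)$ is the more probable of the two values of $Y$ and has the larger modulus. Hence (8) applies to $\Phi$ and gives $m_{\rm PA}\le\Phi(m_{\rm PA},H)$. By (7), $m_{\rm PA}\le m_{\rm EFT}$.

**Comparison with the exact model.** For completeness we prove the known bound [11]. On any finite graph with degrees $z_i\le z$, we claim that

$$\operatorname{artanh}\langle\sigma_i\rangle\le H+z_i\theta(y).$$

We use induction on the number of bonds. An isolated site gives equality. Otherwise remove a bond $ij$, denote the resulting averages by primes, and put $t=\tanh K$. The Griffiths inequalities [16] give

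$$\langle\sigma_i\rangle=\frac{\langle\sigma_i\rangle'+t\langle\sigma_j\rangle'}{1+t\langle\sigma_i\sigma_j\rangle'}\le\frac{\langle\sigma_i\rangle'+t\langle\sigma_j\rangle'}{1+t\langle\sigma_i\rangle'\langle\sigma_j\rangle'} .$$

By induction, $\langle\sigma_j\rangle'\le\tanh y$ and $\operatorname{artanh}\langle\sigma_i\rangle'\le H+(z_i-1)\theta(y)$. The addition formula for $\tanh$ proves the claim.

Altogether,

$$m_{\rm exact}\le m_{\rm PA}\le m_{\rm EFT}\le m_{\rm MFA}.\tag{10}$$

Letting $H\downarrow0$ after the thermodynamic limit shows that the four Curie temperatures are ordered in the same way for every $z$.

## 4. The Gibbs free energy

Define

$$F(m,T)=-\frac{zJ}2-k_BT\int_m^1B(x)\,dx,\qquad G_{\rm EFT}(T,h)=\min_{|m|\le1}\,[F(m,T)-hm].\tag{11}$$

The integral converges by (5), and $F$ is even in $m$. The stationarity condition is $B(m)=H$, so the stationary points are exactly the solutions of (4). For $h>0$, evenness and (7) show that the unique minimum is at $m_{\rm EFT}$. Therefore

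$$\partial_hG_{\rm EFT}=-m_{\rm EFT}.$$

As $h\to\infty$, (5) gives $h(1-m_{\rm EFT})\to0$. Hence $G_{\rm EFT}+h\to-zJ/2$, which is the exact saturation limit. For $h\ge0$ it follows that

$$G_{\rm EFT}=-\frac{zJ}2-h-\int_h^\infty[1-m_{\rm EFT}(T,h')]\,dh'.\tag{12}$$

Any continuous potential, even in $h$, with this magnetization and this limit must equal (12). This proves uniqueness.

The exact free energy also has the representation (12), with its own magnetization. So do

$$G_{\rm MFA}=\min_m\Bigl[-\frac{zJ}2m^2-hm-k_BT\,s_0(m)\Bigr],\qquad G_{\rm PA}=-k_BT\Bigl(\ln Z_*-\frac z2\ln Z_2\Bigr).$$

Here $s_0(m)=\int_m^1\operatorname{artanh}x\,dx$ is the entropy of one spin, $Z_*$ is the sum of the weights (9), and $Z_2=\sum_{\sigma,\sigma'}e^{K\sigma\sigma'+y(\sigma+\sigma')}$. The expressions are stationary in $m$ and $y$, respectively. Their field derivatives are therefore $-m_{\rm MFA}$ and $-m_{\rm PA}$, and both have the same saturation limit.

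Integrating (10) over the field now proves (1) for $h\ge0$. Spin reversal gives it for $h<0$.

In particular,

$$-\frac{zJ}2-|h|-k_BT\ln2\le G_{\rm EFT}\le\min\Bigl\{-\frac{zJ}2-|h|,\;-k_BT\ln2\Bigr\}.$$

Thus the ground-state energy is exact, and $-\beta G_{\rm EFT}\to\ln2$ as $T\to\infty$, with no further constant to adjust.

The construction (11) also applies to quenched disorder. Take identically distributed bounded bonds $J_j$, which may vanish, and a bounded symmetric random field $\eta$. Let $\Phi$ be the disorder average of $E_m\tanh(H+\beta\eta+\beta\sum_jJ_j\sigma_j)$, and replace $J$ in (11) by the mean bond. Again $B$ is unique and odd, and $B-\operatorname{artanh}m$ is bounded.

At fixed $T$, all EFT solutions then lie on the connected curve $H=B(m)$. On this curve, $F-hm$ is the only function with differential $-m\,dh$ and the correct saturation limit. It therefore ranks competing solutions unambiguously. We do not claim (1) for disordered systems.

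## 5. The entropy

By (5), we may differentiate (11) under the integral. For $h>0$ the entropy per site is

$$s=-\partial_TG_{\rm EFT}=k_B\int_{m_{\rm EFT}}^1\frac{E_x[u\operatorname{sech}^2u]}{E_x[\operatorname{sech}^2u]}\,dx,\qquad u=B(x)+KX.\tag{13}$$

The formula also holds at $h=0$. There (7) and the analyticity of $B$ show that the only minimizers are $\pm m_{\rm EFT}(0^+)$, and they give the same $\partial_TF$. Since $s$ and $m_{\rm EFT}$ come from one potential, their Maxwell relation holds identically for $h\ne0$.

**Positivity.** Fix $x$ inside the range of integration, and put $H'=B(x)>0$ and $\Lambda=\operatorname{artanh}x$. Applying (10) at the field $H'$, where $y\ge H'$, gives

$$\Lambda\ge H'+2\theta(H').$$

We pair the terms $X=r$ and $X=-r$, for $r\ge1$. Their probabilities are in the ratio $e^{2\Lambda r}$, and

$$\frac{\cosh^2(H'+Kr)}{\cosh^2(H'-Kr)}\le e^{2\Lambda r}.$$

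For $r\ge2$ this holds because the left side is at most $e^{4H'}$. For $r=1$ the left side equals $e^{4\theta(H')}$. As $H'+Kr>|H'-Kr|$, each pair contributes positively to the numerator in (13). So does the term $X=0$, if present. Hence *the entropy is positive and strictly decreases with $|h|$.*

**The third law.** From (5) and (13),

$$s/k_B\le s_0(m_{\rm EFT})+2zK(1-m_{\rm EFT}).$$

If $z\ge3$ and $K\ge\ln2$, then $(z-1)\theta(K)\ge\ln\cosh2K\ge K$. Thus $y\ge K$, and $m_{\rm EFT}\ge\tanh K$ by (10). It follows that *for $z\ge3$ the entropy tends to zero as $T\to0$, uniformly in $h$.*

**The cluster entropy.** The potential of Ref. [9] is stated to have field derivative $-(z+1)m$ and temperature derivative $-s_{\rm cl}$, where $s_{\rm cl}=-k_B\operatorname{Tr}\rho\ln\rho$. This requires the Maxwell relation numbered (33) in that paper, which is equivalent to

$$\partial_m(s_{\rm cl}/k_B)=-(z+1)(B-K\partial_KB).\tag{14}$$

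Put $v=1-m^2$ and expand at fixed $m$ for small $K$. Equation (4) gives

$$B=\operatorname{artanh}m-zKm+zK^2mv+O(K^3).$$

The variable $\tanh(B+KX)$ has mean $m$ and variance $zK^2v^3+O(K^3)$. Since $s_0''=-1/v$,

$$s_{\rm cl}/k_B=z\,s_0(m)+E_m\,s_0\bigl(\tanh(B+KX)\bigr)=(z+1)s_0(m)-\tfrac12zK^2v^2+O(K^3).$$

The right side of (14) minus the left side is therefore

$$z(z-1)K^2m(1-m^2)+O(K^3).\tag{15}$$

This does not vanish identically for any $z\ge2$. By analyticity, (14) holds on no open set. So *no potential has the two derivatives stated in Ref. [9].*

The EFT internal energy cannot be retained either. The Appendix proves that no potential with magnetization $m_{\rm EFT}$ has energy $-\frac z2Jc-hm$, with $c$ taken from (4). The correlation consistent with (11) is instead

$$c^*=-\frac2z\,\partial_JG_{\rm EFT}=1+\frac2z\int_{m_{\rm EFT}}^1\partial_KB(x)\,dx.\tag{16}$$

## 6. The accuracy on hypercubic lattices

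We now prove (2). Let $z=2d$, $b=zK$ and $H>0$. In this section $m=m(H)$ is the *exact* magnetization, $v=1-m^2$, and $\Gamma(x)=\langle\sigma_0\sigma_x\rangle-m^2$. The letter $A$ denotes absolute constants, which may change from line to line.

We use three standard results.

- For $H>0$ the Gibbs state is unique, $\Gamma$ is summable, and $m(H)$ is smooth, increasing and at least $\tanh H$ [17].
- Increasing functions of the spins have nonnegative covariance (the FKG inequality [18]).
- The infrared bound [19] holds:

$$0\le\hat\Gamma(k)\le\frac1{b\,[1-\varphi(k)]},\qquad\varphi(k)=\frac1d\sum_{i=1}^d\cos k_i.\tag{17}$$

**Reduction to the equation of state.** Put $\Delta=H-B(m)$. By (7) and (10), $\Delta\ge0$. By (5) and $m\ge\tanh H$, also $\Delta\le b$.

The function $\beta F(m)-Hm-\beta G$ tends to zero as $H\to\infty$, and its derivative in $H$ is $-\Delta\,dm/dH$. The minimum principle (11) therefore gives

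$$\beta(G_{\rm EFT}-G)\le\int_{m(H)}^1\Delta\,dm.\tag{18}$$

Since $k_BT\,b=2dJ$, it suffices to bound this integral by $Ab/d^2$. The estimate $\Delta\le b$ does so for all bounded $d$. It also handles the range $v<d^{-2}$, whose length in $m$ is at most $d^{-2}$. We may thus assume that $d$ is large and $v\ge d^{-2}$.

**Moments of the correlation function.** Let $M_n=\int\varphi^n\hat\Gamma$, where $\int$ is the normalized integral over the Brillouin zone. Then $M_0=v$ and $M_2=\operatorname{Var}(X/z)$.

For $d\ge5$, the integral $\int(1-\varphi)^{-2}$ is at most its finite value for $d=5$. This follows from Jensen's inequality on averaging over sets of five coordinates. Also $\int\varphi^{16}\le Ad^{-8}$, because a closed walk of 16 steps consists of eight pairs of opposite steps.

By (17) and the Schwarz inequality, $v\le A/b$ and $M_8\le A/(bd^4)$. Hölder's inequality then gives

$$M_2\le A\,v^{3/4}b^{-1/4}d^{-1},\qquad M_4\le A\,v^{1/2}b^{-1/2}d^{-2}.\tag{19}$$

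**A logarithmic bound on $b$.** We claim that

$$b\le A\ell,\qquad\ell:=1+\ln(1/v).\tag{20}$$

This is clear if $b\le1$. If $m\le\frac12$, it follows from $v\le A/b$.

In the remaining case we use Callen's identity $m=\langle\tanh(H+KX)\rangle$, Chebyshev's inequality and (19):

$$\frac v2\le1-m\le2e^{-b/2}+2P(X<z/4)\le2e^{-b/2}+32M_2\le2e^{-b/2}+Avd^{-1/2}.$$

For large $d$ this gives $v\le8e^{-b/2}$, which proves (20). In particular, $b\le A\ln d$.

**Correlations between the neighbours of a site.** For $x\ne0$, replace $\sigma_x$ in $\Gamma(x)$ by its conditional mean $\tanh(H+KX_x)$, where $X_x$ is the sum of the neighbours of $x$. The function $KX_x-\tanh(H+KX_x)$ is increasing. The FKG inequality thus gives $\Gamma(x)\le K\sum_{y\sim x}\Gamma(y)$.

With $P$ the step distribution of the simple random walk, it follows that $\Gamma\le v\,\delta_0+b\,P*\Gamma$. Iterate this four times. If $|x|_1=2$, the only walks of length at most three from $x$ to $0$ have length two, and there are at most two of them. Hence

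$$\Gamma(x)\le\frac{2b^2v}{z^2}+b^4M_4\qquad(|x|_1=2).\tag{21}$$

**The error of the decoupling.** Let $\delta=\Phi(m,H)-m$ and $f(x)=\tanh(H+Kx)$. By Callen's identity, $\delta=E_mf(X)-\langle f(X)\rangle$. We estimate this by a covariance argument of the type introduced by Newman [20].

Replace $\sigma_z,\sigma_{z-1},\dots$ successively by independent spins of mean $m$. When $\sigma_k$ is replaced, let $Y=\sum_{j<k}\sigma_j$, and condition on the sum $R$ of the spins already replaced. Up to sign, the average changes by

$$\operatorname{Cov}\bigl(\sigma_k,\psi(Y)\bigr),\qquad\psi(Y)=\tfrac12[f(Y+R+1)-f(Y+R-1)].$$

Since $|\psi'|\le K^2$, both functions $K^2Y\pm\psi(Y)$ are increasing. By FKG, the covariance has modulus at most $K^2\operatorname{Cov}(\sigma_k,Y)$. Summing over $k$ and using (19)–(21), we get

$$\delta\le K^2\sum_{j<k}\operatorname{Cov}(\sigma_j,\sigma_k)\le A\,b\,\ell^5v^{1/2}d^{-2}.\tag{22}$$

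**The upper bound.** At the field $B(m)$, the variable $\tanh(B+KX)$ has mean $m$ under $E_m$. Its variance is at most $K^2zv$, because $|\tanh'|\le1$. Thus, for large $d$,

$$\partial_H\Phi(m,B(m))\ge v(1-b^2/z)\ge v/2 .$$

Also $|\partial_H^2\Phi|\le2\,\partial_H\Phi$. Integrating from $B(m)$ to $H$ yields $\delta\ge\frac v4(1-e^{-2\Delta})$.

By (22), $4\delta/v\le A(\ln d)^6/d\le\frac12$. It follows that

$$\Delta\le\frac{4\delta}v\le A\,b\,d^{-2}\,\ell^5v^{-1/2}.$$

The function $\ell^5v^{-1/2}$ is integrable over $0<m<1$. Substitution in (18) proves the upper bound in (2) for $h>0$. Continuity and spin reversal extend it to all $h$.

**The lower bound.** Take $h=0$ and $K=1/z$. The PA is then paramagnetic, and $-\beta G_{\rm PA}=\ln2+d\ln\cosh K$.

The ends of each bond are also joined by $z-2$ internally disjoint paths of length three. Delete all other bonds. The Griffiths inequalities give, uniformly for couplings $K'\le1/z$,

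$$\langle\sigma_i\sigma_j\rangle\ge\tanh\bigl[K'+(z-2)\operatorname{artanh}(\tanh^3K')\bigr]\ge\tanh K'+(1-o(1))\,zK'^3 .$$

Now $-\beta G=\ln2+d\int_0^K\langle\sigma_i\sigma_j\rangle\,dK'$ and $k_BT=zJ$. Therefore $G_{\rm PA}-G\ge(1-o(1))J/(16d)$. Together with (1), this completes the proof of (2).

At the same point $G_{\rm MFA}=-k_BT\ln2$, so

$$G_{\rm MFA}-G\ge zJd\ln\cosh(1/z)\longrightarrow J/4 .\tag{23}$$

## 7. Discussion of the results and conclusion

The potential (11) requires one quadrature and has the EFT equation as its extremum condition. For the pure ferromagnet it bounds the true free energy for every coordination number, temperature and field.

Equations (2) and (23) quantify the advantage of the EFT over the MFA. Relative to the ground-state exchange energy $dJ$, the largest EFT error is of order $d^{-2}$, the critical region included. The MFA error reaches order $d^{-1}$. The PA is always at least as accurate as the EFT, but the lower bound in Section 6 shows that its largest error has the same order.

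We have not proved that the specific heat is positive. The constant in (2) has not been optimized, so (2) gives no useful numerical estimate for $d=2$ or $3$. The bounds (1) and (10) do hold in those dimensions.

Ref. [9] suggested extensions to disordered systems and to higher spins. Section 4 supplies the potential for the first. For the second, the Appendix shows that the EFT equations themselves must be changed if one potential is to generate both $\langle S_i\rangle$ and $\langle S_i^2\rangle$.

## 8. Appendix: The expansion near saturation for arbitrary spin

Consider spin $S$ with the Hamiltonian $-J'\sum S_iS_j-h'\sum S_i-D\sum S_i^2$, where $J'>0$. In the variables $n_i=S-S_i$, the Boltzmann weight is proportional to $\prod_{\langle ij\rangle}e^{\kappa n_in_j}\prod_i\lambda_{n_i}$, with

$$\kappa=\beta J',\qquad\lambda_a=x^aw^{a(a-1)/2},\qquad w=e^{2\beta D},\qquad\ln x=-\beta h'-z\kappa S-(2S-1)\beta D.$$

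Indices below run from $1$ to $2S$. Put $Y_a=\exp(\kappa a\sum_{j=1}^zn_j)$, and let $E_q$ average over independent neighbours with probabilities $q_a$. The EFT equations, with single-site identities treated exactly, are

$$p_a=E_p\frac{\lambda_aY_a}{1+\sum_c\lambda_cY_c}.\tag{A1}$$

A potential generating the EFT averages can exist only if the form

$$\Theta=\sum_ap_a\,d\ln\lambda_a+\frac z2\langle n_0n_1\rangle\,d\kappa$$

is closed in the parameters being varied.

Let $s(p)$ be the single-site entropy, and define

$$V(p,q,\kappa)=\min_\lambda\Bigl[E_q\ln\Bigl(1+\sum_a\lambda_aY_a\Bigr)-\sum_ap_a\ln\lambda_a\Bigr]-s(p).$$

The bracket is strictly convex in $\ln\lambda$, and for $q=p$ its minimum is given by (A1). There $\partial_{p_a}(V+s)=-\ln\lambda_a$ and $\partial_\kappa V=z\langle n_0n_1\rangle$. Hence

$$\Theta=d\Bigl[\sum_ap_a\ln\lambda_a+s(p)+\tfrac12V(p,p,\kappa)\Bigr]+\frac12\sum_a(\partial_{p_a}V-\partial_{q_a}V)\big|_{q=p}\,dp_a.\tag{A2}$$

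Any part of $V$ that is symmetric in $p$ and $q$ drops out of the last term.

For $z=1$ the function $V=V_1$ is symmetric. By Lagrange duality it is the maximum of $\kappa\langle nn'\rangle$ minus the mutual information, over joint distributions with marginals $p$ and $q$. It remains to examine $V-zV_1$.

Put $\tilde Y_a=Y_a/E_qY_a$ and $\lambda_a=p_ae^{\epsilon_a}/E_qY_a$. By the implicit function theorem, $\epsilon$ and $V$ are analytic near $p=q=0$, and $\epsilon_a=\sum_bp_bE_q[\tilde Y_a\tilde Y_b]+O(p^2)$. By independence we may write $E_q[\tilde Y_a\tilde Y_b]=r_{ab}^z$ and $E_q[\tilde Y_a\tilde Y_b\tilde Y_c]=r_{abc}^z$.

Let braces denote summation over the indices of the enclosed expression, with a weight $p$ for each index. Substitution gives

$$V=\{\ln E_qY_a\}-\tfrac12\{r_{ab}^z-1\}+\tfrac13\{r_{abc}^z-1\}-\tfrac12\{(r_{ab}r_{ac})^z-1\}+O(p^4).$$

Set $f_{ak}=e^{\kappa ak}-1$ and $\mu_{ab\cdots}=\sum_kq_kf_{ak}f_{bk}\cdots$. Then

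$$r_{ab}=1+\mu_{ab}-\mu_a\mu_b-\mu_{ab}(\mu_a+\mu_b)+O(q^3),$$
$$r_{abc}=1+\mu_{ab}+\mu_{ac}+\mu_{bc}+\mu_{abc}+O(q^2).$$

The function $V$ vanishes at $q=0$. Its term linear in $q$ is proportional to $z$, because the minimizer at $q=0$ does not depend on $z$. Its term linear in $p$ is also proportional to $z$. So $V-zV_1$ is at least quadratic in each of $p$ and $q$. Through total degree five,

$$\begin{aligned}V-zV_1={}&\binom z2\Bigl[-\tfrac12\{\mu_{ab}^2\}+\{\mu_{ab}\mu_a\mu_b\}+\{\mu_{ab}\mu_{ac}\}+2\{\mu_{ab}^2\mu_a\}+2\{\mu_{ab}\mu_{abc}\}\Bigr]\\&+\tfrac13\binom z2\{\mu_{abc}^2\}-\tfrac12\binom z3\{\mu_{ab}^3\}.\end{aligned}$$

Since $f_{ak}=f_{ka}$, exchanging $p$ and $q$ fixes the first term in the bracket. It interchanges the second with the third, and the fourth with the fifth. It also interchanges $\{\mu_{abc}^2\}$ and $\{\mu_{ab}^3\}$. Therefore

$$V=(\text{symmetric part})+\alpha\{\mu_{abc}^2\}+(\text{terms of degree}\ge6),\qquad\alpha=\frac{z^2(z-1)}{12}.\tag{A3}$$

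**The case $S=1/2$.** Here $\{\mu_{abc}^2\}=f_{11}^6p^3q^2$, and the last term of (A2) is

$$\bigl[\tfrac12\alpha(e^\kappa-1)^6p^4+O(p^5)\bigr]dp .$$

For $z\ge2$ its coefficient depends on $\kappa$, so $d\Theta\not\equiv0$. The form is analytic for $0<p<1$ and $\kappa>0$, and is therefore closed on no open set. Thus *the quantities $m$ and $c$ in (4) have no common potential.*

**The case $S\ge1$.** Fix the temperature and vary $h'$ and $D$, or equivalently $x$ and $w$. On the high-field branch, $p_a=\lambda_a[1+O(x)]$. Terms of (A2) that involve only $p_1$ are closed. Among the others, the lowest order in $x$ comes from the terms

$$3f_{11}^4f_{12}^2\,p_1^2p_2q_1^2+2f_{11}^3f_{12}^3\,p_1^3q_1q_2$$

of $\{\mu_{abc}^2\}$. They contribute to $\Theta$ the form

$$\frac\alpha2\Bigl[4f_{11}^3f_{12}^3\,p_1^3p_2\,dp_1+(3f_{11}^4f_{12}^2-2f_{11}^3f_{12}^3)\,p_1^4\,dp_2\Bigr].$$

All remaining terms are $O(x^7)$. Hence

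$$d\Theta=\Bigl[6\alpha f_{11}^3f_{12}^2(f_{11}-f_{12})\,wx^6+O(x^7)\Bigr]d\ln x\wedge d\ln w.\tag{A4}$$

The leading coefficient is nonzero because $0<f_{11}<f_{12}$. Thus, *for every $S\ge1$, $z\ge2$, $T>0$ and $D$, the EFT violates the relation $\partial\langle S_i\rangle/\partial D=\partial\langle S_i^2\rangle/\partial h'$ in all sufficiently strong fields.* No potential generates both averages.
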